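\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Zcl}{\operatorname{Zcl}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of Shah's Theorems on Invariant Measures and Orbit
Closures for Groups Generated by Unipotent Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

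\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Lie group, $\Gamma$ a closed subgroup, and $W$ a subgroup
whose adjoint image lies in the Zariski closure of the group generated
by its unipotent elements. N.~Shah proved that the finite ergodic
$W$-invariant measures on $G/\Gamma$ are homogeneous. When $G/\Gamma$
has finite volume, he proved the same for the locally finite ones and
for the closures of $W$-orbits. We give a short proof of these
theorems. For a measure, the required orbit is obtained from an analytic
submanifold of least dimension having positive measure. For an orbit
closure, a single argument, valid at every point, shows that the
stabilizer of the closure has an open orbit through that point.
\end{abstract}

\section{Introduction}

Ratner \cite{Ra1,Ra2} classified the finite invariant measures and the
orbit closures of unipotent flows on homogeneous spaces. Margulis had
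conjectured that such a classification holds for every group generated
by unipotent elements, connected or not. Shah \cite{Sh2} deduced this
from the case of flows, in the form of the three theorems below. The
purpose of this article is to give a much shorter deduction.

\bigskip\noindent{\it Notation.}
Lie groups are second countable and may be disconnected. The Lie algebra
of a group is denoted by the corresponding Gothic letter, and $F^0$ is
the identity component of $F$ in the usual topology. We call $u\in G$
{\em unipotent} if $\Ad u\in\GL(\lie g)$ is unipotent. We write $\Zcl$
for Zariski closure. Measures are nonzero Borel measures, and a
homogeneous space has {\em finite volume} if it carries a finite
invariant measure. The stabilizer of a locally finite measure is always
a closed subgroup.

\begin{theorem}[Shah]\label{thm:measure}
Let $\Gamma$ be a closed subgroup of a Lie group $G$. Suppose that a
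subgroup $W$ of $G$ contains a set $\cU$ of unipotent elements with
$\Ad W\subset\Zcl(\Ad\langle\cU\rangle)$. If $\mu$ is a finite
$W$-invariant ergodic measure on $G/\Gamma$, then the stabilizer of
$\mu$ in $G$ is transitive on $\supp\mu$.
\end{theorem}

\begin{theorem}[Shah]\label{thm:locfin}
If $G/\Gamma$ has finite volume, Theorem~\ref{thm:measure} holds for
locally finite $\mu$ as well, and each connected component of $\supp\mu$
has finite measure.
\end{theorem}

\begin{theorem}[Shah]\label{thm:closure}
Let $G$, $\Gamma$, $W$ be as above, with $G/\Gamma$ of finite volume,
and let $x\in G/\Gamma$. Then $\cl{Wx}=Fx$ for a closed subgroup
$F\supset W$. The orbit $F^0x$ has finite volume, and $Fx$ carries a
locally finite $F$-invariant measure for which $W$ is ergodic.
\end{theorem}

\begin{corollary}[Shah, Witte]\label{cor:lattice}
Suppose that $W$ is closed and that $\Lambda\subset W$ is a closed
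subgroup with $W/\Lambda$ of finite volume. Then the three theorems hold
for $\Lambda$. If $W$ is connected, the measures in
Theorems~\ref{thm:locfin} and~\ref{thm:closure} for $\Lambda$ are
finite.
\end{corollary}

Connected groups generated by unipotent one-parameter subgroups were
already treated by Ratner. Witte \cite{W} proved
Theorem~\ref{thm:measure} for nilpotent groups of unipotent elements in
a disconnected $G$. The random walk methods of Benoist and Quint
\cite{BQ2} and of Eskin and Lindenstrauss \cite{EL} dispense with
unipotent elements under other hypotheses, by considerably longer
arguments. We know of no proof of the three theorems in full generality
other than that of \cite{Sh2}. The finiteness of the number of
components of $Fx$ is a separate question, posed in \cite{Sh2} (see
\cite{EM}), and we do not consider it.

The proof in \cite{Sh2} analyses the singular sets of all the generators
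at once. From them it builds a normal subgroup with an orbit of finite
volume, and it proceeds by induction on $\dim G$. For orbit closures
this analysis is repeated, first to find an open orbit and then to show
that the boundary of that orbit is empty. We use the same results on
one-parameter flows, but none of these steps. Our argument has three
parts.

\begin{enumerate}
\item An analytic submanifold of least dimension with positive measure
lies in an orbit of a connected group $L$ normalized by $W$. By
minimality, Ratner's countability theorem makes the measure invariant
under $[L,W]$. A convolution then identifies it
(Section~\ref{sec:measure}).
\item Let $Y=\cl{Wx}$ and $y\in Y$. If $g$ is small and $gy\in Wx$, then
$g^{-1}Y\subset Y$. This follows from the theorem of Mozes and Shah and
a maximality argument, and it shows at once that $Y$ is a single closed
orbit (Section~\ref{sec:closure}).
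\item A closed orbit with Zariski dense stabilizer has components of
finite volume (Section~\ref{sec:volume}).
\end{enumerate}

Several ideas are borrowed. Passing to a smallest subvariety of positive
measure is a device of Margulis and Tomanov \cite[Section 3]{MT}, who
use it for connected algebraic groups. Lemma~\ref{lem:rec} is the
familiar recurrence proof of Borel's density theorem (cf.~\cite{D1}).
The sets $E_{\hat H}$ of Section~\ref{sec:measure} come from the tubes
of Dani and Margulis \cite{DM}. From \cite{Sh2} we take the reduction to
discrete $\Gamma$, the suspension in Section~\ref{sec:one}, the idea of
using \cite{MS} for closedness, and the separate treatment of arithmetic
and rank one factors in Section~\ref{sec:volume}. No result of
\cite{Sh2} is assumed.

\section{Preliminary Results}\label{sec:prelim}

Put $X=G/\Gamma$ and $A=\Zcl(\Ad\langle\cU\rangle)\subset\Aut(\lie g)$.
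For $u\in\cU$ let $\xi_u=\log\Ad u$, a nilpotent derivation of $\lie g$.
The Zariski closure of $\langle\Ad u\rangle$ is the connected group
$\exp\RR\xi_u$. So we may assume that $\cU$ is finite, and we may
replace its elements by positive powers, without changing $A$. A Lie
algebra generated by nilpotent matrices is algebraic. Hence the groups
$\exp\RR\xi_u$ generate $A^0$, which has finite index in $A$. Note also
that a subspace of $\lie g$ invariant under $\cU$ is invariant under
$W$, and that $W$ acts on it with determinant $1$.

\bigskip\noindent{\bf Definition.}
A $W$-invariant measure on $X$ has {\em property} (D) if, for each
$u\in\cU$, the space $X$ is a countable union of $u$-invariant Borel
sets of finite measure.

\begin{lemma}\label{lem:rec}
Let $\GL(\lie g)$ act algebraically on a vector space $V$, and let $G$
act on $\PP(V)$ through $\Ad$. Let $\mu$ have property {\rm(D)}, and let
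$\theta$ be a measurable $W$-equivariant map to $\PP(V)$, defined
$\mu$-almost everywhere. Then $W$ fixes $\theta(z)$ for almost every
$z$.
\end{lemma}

\begin{proof}
Let $u\in\cU$. For $v\in V$ the vector $u^nv$ is a polynomial in $n$.
Hence $\theta(u^nz)=u^n\theta(z)$ converges, and its limit is fixed by
$u$. By Poincar\'e recurrence this limit is $\theta(z)$ for almost every
$z$. The stabilizer of a point of $\PP(V)$ is Zariski closed, so that of
$\theta(z)$ contains $A$.
\end{proof}

\subsubsection*{\it Two reductions}

The support of an ergodic measure contains a dense orbit. So each of the
three theorems concerns a set $\cl{Wx}$, and we take $\Gamma$ to be the
stabilizer of $x$.

The Lie algebra of the stabilizer of $z\in X$ depends continuously and
equivariantly on $z$. Apply Lemma~\ref{lem:rec} to it, using $\mu$ in
Theorem~\ref{thm:measure} and the finite $G$-invariant measure in the
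other two theorems. By continuity, $W$ normalizes $\Gamma^0$. Thus
$\cl{Wx}$ lies in the closed set $N_G(\Gamma^0)x$, which has finite
volume if $X$ does \cite[Lemma 1.6]{R}. Replacing $G$ by
$N_G(\Gamma^0)/\Gamma^0$, we may assume that $\Gamma$ is discrete.

Next let $W_1\supset\cU$ be a countable dense subgroup of $W$. It has
the same orbit closures and the same locally finite invariant and
ergodic measures as $W$. Give it the discrete topology, and let
$\tilde G$ be the universal cover of $G^0$. Then $W_1\ltimes\tilde G$
acts transitively, with discrete stabilizers, on the open and closed set
$WG^0x$. The hypothesis on Zariski closures survives both replacements.
So until the end of Section~\ref{sec:proofs} we assume:
\[
\text{\em $\Gamma$ is discrete, $W$ is countable, $\cU$ is finite, and
$G^0$ is simply connected.}
\]
In particular $\Aut(\lie g)$ acts on $G^0$. We identify each tangent
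space $T_zX$ with $\lie g$ by means of the orbit map at $z$. Then
$g\in G$ acts on tangent spaces by $\Ad g$.

\bigskip\noindent{\bf Definition.}
A {\em $W$-manifold} is a set $Y=WLx$, where $x\in X$ and $L$ is a
connected Lie subgroup of $G$, not necessarily closed, normalized by
$W$. It is a countable union of $L$-orbits, each of which is given its
own manifold topology. Their tangent spaces all equal $\lie l$, so a
Lebesgue measure on $\lie l$ defines a measure $\lambda$ on $Y$, its
{\em volume}. We call $Y$ {\em closed} if it is a closed submanifold of
$X$ whose components are these orbits.

\bigskip
An element $g\in WL$ multiplies $\lambda$ by
$|\det(\Ad g|_{\lie l})|^{-1}$. In particular $W$ preserves $\lambda$.
Near any $z\in X$ use the chart $(v,v')\mapsto\exp v\exp v'\,z$, with
$v$ in $\lie l$ and $v'$ in a complement. In this chart $Y$ is a union
of plaques $v'=\mathrm{const}$, all of the same volume. Hence each of
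the following conditions is equivalent to the others:
\begin{equation}\label{eq:closed}
\text{$Y$ is closed;}\quad
\text{$Y$ has locally finitely many plaques;}\quad
\text{$\lambda$ is locally finite.}
\end{equation}

In each theorem we shall produce a closed $W$-manifold $Y=WLx$ whose
volume is $L$-invariant. The stabilizer $F$ of this measure in the {\em
original} group $G$ is then closed, contains the original $W$, is
transitive on $Y$, and satisfies $F^0x=Lx$. So nothing is lost in the
reductions.

\section{The Action of a Single Unipotent Element}\label{sec:one}

\noindent{\it Notation.}
Fix $u\in\cU$ and a base point $x\in X$, and write $\xi=\xi_u$. Let
$\hat G=\{u(t)\}_{t\in\RR}\ltimes G^0$, where $u(t)$ acts on $G^0$ by
$\exp t\xi$. This is a connected Lie group, and $u(t)$ is a unipotent
one-parameter subgroup of it. Its generator in
$\hat{\lie g}=\RR\xi\oplus\lie g$ is $\xi$. For $g\in G^0$ put
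\[
\xi(g)=\Ad(g)^{-1}\xi\in\hat{\lie g},
\]
the generator of $g^{-1}u(t)g$.

The subgroup $u(\ZZ)G^0$ acts transitively on
$X_u=\langle u\rangle G^0x$, with $u(1)$ acting as $u$. Let $\hat\Gamma$
be the stabilizer of $x$ in this subgroup. Then
$\hat X=\hat G/\hat\Gamma$ fibres over $\RR/\ZZ$, the fibre over $0$ is
$X_u$, and $u(t)$ is the suspension flow of $u$. If $\Gamma$ is a
lattice, so is $\hat\Gamma$.

Let $\cH_u$ be the set of closed connected subgroups $\hat H$ of
$\hat G$ with the following properties: $\hat Hx$ is closed, it carries
an $\hat H$-invariant probability measure $m_{\hat H}$, and this measure
is ergodic for the group generated by the unipotent one-parameter
subgroups in $\hat H$. We write $H=\hat H\cap G^0$. If $\hat{\lie h}$
contains some $\xi(g)$, then $\hat H=(g^{-1}u(\RR)g)\ltimes H$, so $H$
is connected.

We use the following theorems about the flow $u(t)$ on $\hat X$.

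\begin{enumerate}
\item[(R)] \cite[Theorems 1 and 1.1]{Ra1}. The set $\cH_u$ is countable.
An ergodic invariant probability measure whose support contains $gx$
equals $gm_{\hat H}$, for some $\hat H\in\cH_u$ containing
$g^{-1}u(\RR)g$.

\item[(E)] \cite{Ra2}, \cite[Theorem 6.1]{DM}. Let $\hat\Gamma$ be a
lattice. Every trajectory is uniformly distributed with respect to an
ergodic probability measure whose support is the closure of the
trajectory. The measures arising from a compact set of initial points
form a tight family.

\item[(MS)] \cite[Theorem 1.1]{MS}. Let ergodic probability measures
$\nu_n$ converge to a probability measure $\nu$, and let
$z\in\supp\nu$. Then the stabilizer of $\nu$ is transitive on
$\supp\nu$. Suppose that $k_n\to e$ and that the trajectory of
$k_nz\in\supp\nu_n$ is uniformly distributed with respect to $\nu_n$.
Then there is $n_0$ such that $\supp\nu_n\subset k_n\supp\nu$ for
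$n\ge n_0$, and such that $\nu$ is invariant and ergodic under the group
generated by the $k_n^{-1}u(\RR)k_n$, $n\ge n_0$.
\end{enumerate}

\begin{proposition}\label{prop:ratner}
Let $\nu$ be a $u$-invariant ergodic probability measure on $X$, and let
$g\in G^0$ with $gx\in\supp\nu$. Then there is $\hat H\in\cH_u$ such
that $\xi(g)\in\hat{\lie h}$ and $gHg^{-1}$ preserves $\nu$.
\end{proposition}

\begin{proof}
The measure $\nu$ is carried by $X_u$. By (R), the ergodic measure
$\int_0^1u(t)\nu\,dt$ equals some $gm_{\hat H}$. The group $gHg^{-1}$
preserves this measure and each fibre of $\hat X\to\RR/\ZZ$. So it
preserves $u(t)\nu$ for almost every $t$, and by continuity for $t=0$.
\end{proof}

\begin{proposition}[Dani \cite{D2}]\label{prop:D}
If $\Gamma$ is a lattice, every locally finite $W$-invariant measure
$\mu$ has property {\rm(D)}.
\end{proposition}

\begin{proof}
Choose a bounded, continuous, $\mu$-integrable function $f>0$, and put
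$f^*(z)=\liminf_n\frac1n\sum_{j<n}f(u^jz)$. This function is
$u$-invariant. It is everywhere positive by (E), and integrable by
Fatou's lemma. Take the sets $\{f^*>1/k\}$.
\end{proof}

We fix a non-principal ultrafilter on the positive integers. A statement
holds for {\em most} $n$ if it holds on a set in the ultrafilter. In the
next proposition and in Section~\ref{sec:closure}, limits of sequences
are taken along the ultrafilter.

\begin{proposition}\label{prop:limit}
Let $\Gamma$ be a lattice and let $g_n\to g$ in $G^0$. Then there is
$\hat H\in\cH_u$ with the following properties.
\begin{enumerate}
\item[{\rm 1.}] We have $\xi(g_n)\in\hat{\lie h}$ for most $n$, and
$\hat H$ is contained in every member of $\cH_u$ for which this holds.
\item[{\rm 2.}] Each $h\in H$ is the limit of elements $h_n\in H$ such
that $g_nh_nx\in\langle u\rangle g_nx$ for most $n$.
\end{enumerate}
\end{proposition}

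\begin{proof}
Let $\nu_n$ be the measure attached to $g_nx$ by (E). The $\nu_n$
converge to a probability measure $\nu$. Every set in the ultrafilter
contains a subsequence along which $(g_n,\nu_n)\to(g,\nu)$ in the
ordinary sense. So (MS) may be used with ``most $n$'' in place of
``$n\ge n_0$''.

Uniformly distributed points are dense in $\supp\nu_n$, so (MS) applies
at any $z\in\supp\nu$ with suitable $k_n\to e$. It gives
$g_nx\in k_n\supp\nu$, whence $gx\in\supp\nu$. Now apply (MS) with
$z=gx$ and $k_n=g_ng^{-1}$. Let $\hat H$ be the identity component of
the stabilizer of $g^{-1}\nu$. We obtain $\hat H\in\cH_u$,
$g^{-1}\nu=m_{\hat H}$, and $\xi(g_n)\in\hat{\lie h}$ for most $n$.

Since $g_n^{-1}\nu_n\to m_{\hat H}$, every point of $\hat Hx$ is a limit
of points $g_n^{-1}u(t_n)g_nx$. If $\hat H'\in\cH_u$ and
$\xi(g_n)\in\hat{\lie h}'$ for most $n$, these points lie in the closed
set $\hat H'x$. Thus $\hat Hx\subset\hat H'x$, and so
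$\hat H\subset\hat H'$.

If the limit point is $hx$ with $h\in H$, then $t_n\to0$ in $\RR/\ZZ$,
so we may take $t_n\in\ZZ$. The points then lie in $\hat Hx\cap X_u$, in
which $Hx$ is open. As the closed orbit $\hat Hx$ is embedded, they have
the form $h_nx$ with $h_n\in H$ and $h_n\to h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:measure}}\label{sec:measure}

Submanifolds in this section are connected, locally closed and real
analytic. We use the following elementary fact. If $f\not\equiv0$ is an
analytic function on a connected manifold, then its zero set is covered
by countably many analytic hypersurfaces. Indeed, in local coordinates
each zero lies in a set
$\{\partial^\alpha f=0,\ d(\partial^\alpha f)\ne0\}$.

\begin{proposition}\label{prop:carrier}
Let $\mu$ be a $W$-invariant ergodic measure with property {\rm(D)}.
Then $\mu$ is carried by a $W$-manifold $WLx$, and it vanishes on every
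submanifold of dimension less than $\dim L$.
\end{proposition}

\begin{proof}
Choose a submanifold $M\subset X$ with $\mu(M)>0$, of least possible
dimension. Then the zero set of a nonzero analytic function on $M$ is
$\mu$-null. By ergodicity, $WM$ is conull.

Let $M'$ be a $W$-translate of $M$, and let $z\in M\cap M'$ with
$T_zM\ne T_zM'$. Near $z$ some analytic function vanishes on $M'$ and
has nonzero differential on $T_zM$. So $M\cap M'$ is null near $z$. It
follows that $T_zM=T_zM'$ for almost every $z\in M\cap M'$. Therefore
\[
\theta(z)=T_z(wM)\subset\lie g\qquad(z\in wM,\ w\in W)
\]
is well defined almost everywhere, and it is $W$-equivariant. By
Lemma~\ref{lem:rec} the subspace $\theta(z)$ is $W$-invariant. Hence
$\theta(wz)=\theta(z)$, and by ergodicity $\theta$ is almost everywhere
equal to one $W$-invariant subspace $\lie l$.

The analytic map $z\mapsto T_zM$ equals $\lie l$ on a subset of $M$ of
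positive measure, hence on all of $M$. Thus the vector fields given by
$\lie l$ are tangent to $M$ and span its tangent spaces. Their brackets
are also tangent to $M$. So $\lie l$ is a subalgebra, and $M$ lies in an
orbit $Lx$ of the corresponding group.
\end{proof}

\begin{proposition}\label{prop:volume}
Let $\mu$ be a locally finite $W$-invariant measure with property
{\rm(D)}. Suppose that $\mu$ is carried by a $W$-manifold $WLx$ and
vanishes on every submanifold of dimension less than $\dim L$. Suppose
also that either $\mu$ is ergodic, or $Wx\cap Lx$ is dense in the
manifold $Lx$. Then $\mu$ is a multiple of the volume $\lambda$.
\end{proposition}

\begin{proof}
Let $\mu_0\ne0$ be the restriction of $\mu$ to $Lx$, and let $W_0$ be
the stabilizer of $Lx$ in $W$. It suffices to show that $\mu_0$ is a
multiple of $\lambda|_{Lx}$. The group $W$ permutes the $L$-orbits. So
by Poincar\'e recurrence some power of each $u\in\cU$ lies in $W_0$, and
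we may assume that $\cU\subset W_0$.

Let $\lie n_u$ be the ideal of $\lie l$ generated by $\xi_u\lie l$, and
let $N$ be the connected normal subgroup of $L$ with Lie algebra
$\lie n=\sum_u\lie n_u$. The inclusion $(a-1)\lie l\subset\lie n$ holds
for $a\in\Ad\cU$, and it defines a Zariski closed group. So it holds for
$a\in\Ad W$. Hence $wlw^{-1}\in lN$ for all $w\in W$ and $l\in L$.
Consequently
\[
J=NW_0\ \text{ is a group normalized by }L.
\]
It preserves $\lambda$, because $\ad v|_{\lie l}$ has trace zero for
$v\in\lie n$.

\begin{claim}\label{cl:inv}
The measure $\mu_0$ is $J$-invariant.
\end{claim}

Fix $u\in\cU$. For $\hat H\in\cH_u$ put
$E_{\hat H}=\{l\in L:\xi(l)\in\hat{\lie h}\}$. This is the zero set of
an analytic map. So either $E_{\hat H}=L$, or $\mu(E_{\hat H}x)=0$. Let
$Z$ be the union of the sets $E_{\hat H}x$ with $E_{\hat H}\ne L$. It is
null, since $\cH_u$ is countable.

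By (D), $\mu_0$ is an integral of $u$-ergodic probability measures
$\nu$. For almost every $\nu$, the support contains a point $lx\notin Z$
with $l\in L$. Proposition~\ref{prop:ratner} gives $\hat H$ such that
$l\in E_{\hat H}$ and $lHl^{-1}$ preserves $\nu$. Then $E_{\hat H}=L$,
so $\hat{\lie h}$ contains the span of $\Ad(L)\xi_u$. This span is
$L$-invariant. Hence it lies in $\Ad(l)\hat{\lie h}$, and it contains
$[\lie l,\xi_u]$ and therefore $\lie n_u$. Thus $\exp\lie n_u$ preserves
almost every $\nu$, and so preserves $\mu_0$. The claim follows.

\begin{claim}\label{cl:dense}
The orbit $Jx$ is dense in the manifold $Lx$.
\end{claim}

Only the case of ergodic $\mu$ needs proof, and then $\mu_0$ is
$W_0$-ergodic. Since $L$ normalizes $J$, it permutes the $J$-orbits in
$Lx$. Let $S$ be the stabilizer of $Jx$ in $L$, and $\cl S$ its closure
in the Lie group $L$. Then $Jx=Sx$, and $S$ contains the stabilizer of
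$x$ in $L$. The map $lx\mapsto l\cl S\in L/\cl S$ is constant on
$J$-orbits, hence constant almost everywhere. So $\mu_0$ is carried by
one set $l\cl Sx$. This forces $\dim\cl S=\dim L$, that is, $\cl S=L$.

\medskip\noindent{\bf Completion of the proof of the proposition.}
Let $\psi\ge0$ be a continuous compactly supported function on $L$. Each
$l\mu_0$ is $J$-invariant, and hence so is
$\psi*\mu_0=\int_L\psi(l)\,l\mu_0\,dl$. Since $L$ is transitive on $Lx$,
this measure has a continuous density with respect to $\lambda$. The
density is $J$-invariant, so it is constant by Claim~\ref{cl:dense}.
Letting $\psi$ run through an approximate identity, we find that $\mu_0$
is a multiple of $\lambda|_{Lx}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
A finite invariant measure has property (D). By the two propositions,
$\mu$ is a multiple of the volume of a $W$-manifold $WLx$, which is
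closed by \eqref{eq:closed}. Each element of $L$ multiplies $\mu$ by a
constant. The constant is $1$ because $\mu$ is finite.
\end{proof}

\section{Orbit Closures are Closed $W$-Manifolds}\label{sec:closure}

\begin{theorem}\label{thm:manifold}
If $\Gamma$ is a lattice, then $Y=\cl{Wx}$ is a closed $W$-manifold for
every $x\in X$.
\end{theorem}

The subgroup $W^+=\{w\in W:\Ad w\in A^0\}$ contains $\cU$ and has finite
index in $W$. Suppose that $\cl{W^+x}=W^+Lx$ is a closed $W^+$-manifold.
Then $L$ is normalized by $\cU$, hence by $W$. So $Y$ is the union of
finitely many translates of $W^+Lx$. It equals $WLx$, which is closed by
\eqref{eq:closed}. We may therefore assume that $\Ad W\subset A^0$.

\begin{proposition}\label{prop:key}
Let $y\in Y$, and let $g_n\to e$ in $G^0$ with $g_ny\in Wx$. Then
$g_n^{-1}Y\subset Y$ for most $n$.
\end{proposition}

We use Section~\ref{sec:one} with $y$ as the base point, and we write
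$\xi_u(g)$ for $\xi(g)$ to show the dependence on $u$.

\bigskip\noindent{\bf Definition.}
Let $P$ be a connected analytic manifold and $\phi:P\to G^0$ an analytic
map with $e\in\phi(P)$. A point $p\in P$ is {\em attained} if there are
$p_n\to p$ in $P$ with $g_n\phi(p_n)y\in Wx$ for most $n$. We call
$\phi$ {\em attainable} if every point of $P$ is attained.

\bigskip
The constant map $e$ is attainable, and $\phi(P)y\subset Y$ for every
attainable $\phi$. The attained points form a closed set. Indeed, they
are the zeros of the Lipschitz function
$p\mapsto\lim_n\min(1,\operatorname{dist}(p,P_n))$, where
$P_n=\{q\in P:g_n\phi(q)y\in Wx\}$.

\begin{lemma}\label{lem:grow}
Let $\phi$ be attainable and $u\in\cU$. Among the groups
$\hat H\in\cH_u$ such that
\begin{equation}\label{eq:star}
\xi_u(g_n\phi(P))\subset\hat{\lie h}\quad\text{for most }n,
\end{equation}
there is a smallest one, $\hat H_u(\phi)$. Its intersection $H_u(\phi)$
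with $G^0$ is connected, and the map $(p,h)\mapsto\phi(p)h$ on
$P\times H_u(\phi)$ is attainable.
\end{lemma}

\begin{proof}
For $\hat H\in\cH_u$ define $f_n:P\to\hat{\lie g}/\hat{\lie h}$ by
\[
f_n(p)=\xi_u(g_n\phi(p))+\hat{\lie h}
=\Ad(\phi(p))^{-1}\xi_u(g_n)+\hat{\lie h}.
\]
All the $f_n$ lie in one finite dimensional space of analytic maps, on
which we fix a norm. Condition \eqref{eq:star} says that $f_n=0$ for
most $n$. If it fails, then $f_n/\|f_n\|$ converges locally uniformly to
an analytic map $f_{\hat H}\ne0$. The zero set of $f_{\hat H}$ is closed
and nowhere dense. By Baire's theorem, the points lying in none of these
countably many zero sets are dense in $P$.

Let $p$ be such a point, and let $p_n\to p$ be as in the definition.
Apply Proposition~\ref{prop:limit} to $g_n\phi(p_n)\to\phi(p)$, and let
$\hat H$ be the resulting group. For this group $f_n(p_n)=0$ for most
$n$. If \eqref{eq:star} failed, we would get $f_{\hat H}(p)=0$, contrary
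to the choice of $p$. So $\hat H$ satisfies \eqref{eq:star}, and $H$ is
connected. By part~1 of that proposition, $\hat H$ is the smallest group
satisfying \eqref{eq:star}. In particular it does not depend on $p$.

By part~2, each $h\in H$ is a limit of elements $h_n\in H$ with
\[
g_n\phi(p_n)h_ny\in\langle u\rangle g_n\phi(p_n)y\subset Wx .
\]
So $(p,h)$ is attained. Such pairs are dense in $P\times H$, and
therefore all pairs are attained.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose an attainable $\phi$ for which $\sum_u\dim\hat H_u(\phi)$ is
maximal. Put $\hat H_u=\hat H_u(\phi)$ and $H_u=H_u(\phi)$, and let $L$
be the group generated by all the $H_u$.

Enlarging the image of an attainable map can only enlarge the groups
attached to it. So, by maximality, the attainable map
$(p,h)\mapsto\phi(p)h$ of Lemma~\ref{lem:grow} has the same groups as
$\phi$. We may repeat this step any number of times, with any choice of
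generators. Since $e\in\phi(P)$, every $l\in L$ lies in the image of an
attainable map whose groups are the $\hat H_u$. Hence
\[
Ly\subset Y,\qquad\text{and}\qquad
\xi_u(g_nl)\in\hat{\lie h}_u\ \text{ for most }n
\quad(l\in L,\ u\in\cU).
\]

Passing to the limit gives $\xi_u(l)\in\hat{\lie h}_u$ for all $l\in L$.
In particular $u(\RR)\subset\hat H_u$. Now suppose that $g\in G^0$
satisfies $\xi_u(g)\in\hat{\lie h}_u$. Then
\[
g^{-1}u(t)gu(-t)\in\hat H_u\cap G^0\subset L\qquad(t\in\RR).
\]
Taking $g\in L$, we see that the automorphisms $\exp t\xi_u$ of $G^0$
preserve $L$. Taking $g=g_n$, we see that for most $n$ they all preserve
the coset $g_nL$. These automorphisms generate $A^0\supset\Ad W$. So for
most $n$ and all $w\in W$,
\[
wg_ny\in g_nLwy=g_nwLy\subset g_nY .
\]
Since $Wg_ny=Wx$ is dense in $Y$, we conclude that $Y\subset g_nY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
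Let $y\in Y$. There is a symmetric open neighbourhood $\Omega$ of $e$ in
$G^0$ such that $g^{-1}Y\subset Y$ whenever $g\in\Omega$ and $gy\in Wx$.
Otherwise a sequence of exceptions tending to $e$ would contradict
Proposition~\ref{prop:key}. Since $Wx$ is dense in $Y$, the same
inclusion holds whenever $g\in\Omega$ and $gy\in Y$. For such $g$ we
then have $g^{-1}y\in Y$, and so $gY\subset Y$ as well.

Thus the closed group $F=\{g\in G:gY=Y\}$ satisfies
$\Omega y\cap Y\subset Fy$. So every $F$-orbit in $Y$ is open in $Y$,
and therefore meets $Wx$. Hence $Y=Fx$. This closed orbit is a
submanifold whose components are the $F^0$-orbits. Each component meets
$Wx$, so $Y=WF^0x$.
\end{proof}

\section{Closed Orbits with Zariski Dense Stabilizers}\label{sec:volume}

The result of this section does not involve $W$.

\begin{theorem}\label{thm:finite}
Let $\Gamma$ be a lattice in $G$ and $x=e\Gamma$. Let $F$ be a closed
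subgroup such that $Fx$ is closed and
$\Ad F\subset\Zcl(\Ad(F\cap\Gamma))$. Then $F^0x$ has finite volume.
\end{theorem}

\begin{proof}
Put $L=F^0$ and $D=\Zcl(\Ad(F\cap\Gamma))\subset\Aut(\lie g)$. Let $R$
be the radical of $L$, and let $N$ be the group generated by the
unipotent one-parameter subgroups of $G$ contained in $L$. The group $D$
preserves $\lie l$, and hence $\lie r$ and $\lie n$.

Since $\ad\lie r$ is a solvable ideal of the linear Lie algebra
$\lie d$, the elements of $[\lie d,\ad\lie r]=\ad(\lie d\lie r)$ are
nilpotent. Therefore
\begin{equation}\label{eq:central}
\lie d\lie r\subset\lie n .
\end{equation}
The noncompact simple factors of a Levi subgroup of $L$ lie in $N$. So
$L=KRN$ for a compact subgroup $K$, and $RN$ is normal in $L$.

By \cite[Theorem 2.3]{Sh1}, the smallest closed connected group that
contains $N$ and has a closed orbit through $x$ has an orbit of finite
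volume there. Hence the closed set $Lx$ carries an $N$-invariant
probability measure $\nu$.

\begin{claim}
It is enough to show that the family $\{r\nu:r\in R\}$ is tight.
\end{claim}

Indeed, its closed convex hull is then a compact set of $N$-invariant
probability measures on $Lx$. The solvable group $R$ fixes one of them,
and the average of that measure over $K$ is $L$-invariant.

\subsubsection*{\it Passing to an irreducible lattice}

Let $\lie s$ be the largest semisimple quotient of $\lie g$ without
compact factors, and put $\bar G=\Aut(\lie s)^0$. The image $\Gamma'$ of
$\Gamma\cap G^0$ in $\bar G$ is a lattice, and $\Gamma$ meets the kernel
of $G^0\to\bar G$ in a cocompact subgroup (see \cite[Section 6]{BQ1},
and also \cite{Ge}). The normalizer $\bar\Gamma$ of $\Gamma'$ in
$\bar G$ is again a lattice. We can write $\bar G=\prod G_i$ so that the
projections $\Gamma_i$ of $\bar\Gamma$ are irreducible lattices and
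$\bar\Gamma$ has finite index in $\prod\Gamma_i$ \cite[Chapter V]{R}.
The natural map $G^0x\to\prod G_i/\Gamma_i$ is proper. So tightness may
be checked in each $G_i/\Gamma_i$ separately.

Fix $i$. Let $B$, $R_i$, $N_i$ and $\Delta$ be the images in $G_i$ of
$D^0$, $R$, $N$ and $D^0\cap\Ad(F\cap\Gamma)$. Let $x_i$ and $\nu_i$ be
the images of $x$ and $\nu$. Then $\Delta\subset\Gamma_i\cap B$ and
$B=\Zcl(\Delta)^0$. The groups $R_i$ and $N_i$ are normal in $B$, and
$[B,R_i]\subset N_i$ by \eqref{eq:central}. The measure $\nu_i$ is
$N_i$-invariant and is carried by $Bx_i$.

\medskip\noindent{\it Case of real rank at least two.}
By Margulis' arithmeticity theorem \cite[Theorem 6.1.2]{Z}, there are a
$\QQ$-group $\mathbf G$ and a surjection $\mathbf G(\RR)^0\to G_i$ with
compact kernel, which maps the integral points onto a group
commensurable with $\Gamma_i$. Take the integral points mapping into
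$\Delta$, and let $\mathbf B$ be the algebraic identity component of
their Zariski closure. This is a $\QQ$-group whose integral points are
Zariski dense, so it has no nontrivial $\QQ$-characters. By \cite{BH},
$\mathbf B(\ZZ)$ is a lattice in $\mathbf B(\RR)$. Since
$\mathbf B(\RR)^0$ maps onto $B$, the orbit $Bx_i$ carries a
$B$-invariant probability measure $m$.

Let $\beta$ be an absolutely continuous probability measure on $B$ with
compact support $C$. For $b\in B$ and $r\in R_i$ we have
$br\nu_i=rb\nu_i$, because $[B,R_i]\subset N_i$. Hence
\[
\beta*(r\nu_i)=r(\beta*\nu_i).
\]
The measure $\beta*\nu_i$ is absolutely continuous with respect to $m$,
and $r$ preserves $m$. So, given $\epsilon>0$, any compact set
$Q\subset Bx_i$ with $m(Q)$ close enough to $1$ has mass greater than
$1-\epsilon$ for all the measures $r(\beta*\nu_i)$. It follows that
$(r\nu_i)(C^{-1}Q)>1-\epsilon$ for all $r\in R_i$.

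\medskip\noindent{\it Case of real rank one.}
If $R_i$ is relatively compact, tightness is clear. Otherwise the
connected solvable group $R_i$ has exactly one or two fixed points on
the boundary of the symmetric space. The connected group $B$ normalizes
$R_i$, so it fixes these points. Thus $B$ lies in a parabolic subgroup
$MTV$, where $M$ is compact, $T\cong\RR$, and $V$ is the unipotent
radical. Also $\Delta$ is infinite, since $B$ is not compact.

If $\Delta$ contains a loxodromic element, then by discreteness it
preserves the axis of that element. For a suitable choice of $MT$ we
then have $B\subset MT$, and $MTx_i$ is compact. If not, then
$\Delta\subset MV$ and $\Delta$ contains a parabolic element. In that
case $B\subset MV$, the fixed point is a cusp of $\Gamma_i$, and $MVx_i$
is compact \cite{GR}. Either way, all the measures $r\nu_i$ are carried
by one compact set.
\end{proof}

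\section{Proofs of Theorem~\ref{thm:locfin} and
Theorem~\ref{thm:closure}}\label{sec:proofs}

\begin{proposition}\label{prop:final}
Let $\Gamma$ be a lattice, and let $Y=WLx$ be a closed $W$-manifold in
which $Wx$ is dense. Then its volume $\lambda$ is $W$-ergodic and
$L$-invariant, and $\lambda(Lx)<\infty$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:D}, $\lambda$ has property (D). By
Proposition~\ref{prop:volume}, the restriction of $\lambda$ to any
$W$-invariant set of positive measure is a multiple of $\lambda$. So
$\lambda$ is ergodic.

Take $\Gamma$ to be the stabilizer of $x$, and let $F$ be the stabilizer
of $Y$. Then $Y=Fx$ and $F^0=L$. By Chevalley's theorem,
$\Zcl(\Ad(F\cap\Gamma))$ is the stabilizer of a line $\ell$ in an
algebraic representation of $\GL(\lie g)$. The map
$\theta(fx)=\Ad(f)\ell$ on $Y$ is continuous and equivariant. By
Lemma~\ref{lem:rec} and continuity, $W$ fixes all its values. So
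$\theta$ is constant on $Wx$, and hence on $Y$. This means that
$\Ad F\subset\Zcl(\Ad(F\cap\Gamma))$.

By Theorem~\ref{thm:finite}, $L\cap\Gamma$ is a lattice in $L$. Hence
$L$ is unimodular, $\lambda$ is $L$-invariant, and $\lambda(Lx)$ is
finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locfin}]
By Propositions~\ref{prop:D}, \ref{prop:carrier} and~\ref{prop:volume},
$\mu$ is a multiple of the volume of a $W$-manifold $Y$, which is closed
by \eqref{eq:closed}. By ergodicity $Y$ contains a dense $W$-orbit. Now
apply Proposition~\ref{prop:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Combine Theorem~\ref{thm:manifold} with Proposition~\ref{prop:final},
and let $F$ be the stabilizer of $\lambda$.
\end{proof}

\section{A Consequence}

For completeness we derive Corollary~\ref{cor:lattice}. The argument is
Witte's; see \cite{W} and \cite[Section 9]{Sh2}.

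\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
The diagonal copy $W'$ of $W$ in $W\times G$ satisfies the hypothesis of
Theorem~\ref{thm:measure}, and it acts on $X'=W/\Lambda\times X$. The
formula
\[
\mu'=\int_{W/\Lambda}\delta_{w\Lambda}\times w\mu\ \,d(w\Lambda)
\]
gives a bijection between locally finite $\Lambda$-invariant measures on
$X$ and locally finite $W'$-invariant measures on $X'$. It preserves
finiteness and ergodicity. Over $e\Lambda$, the fibre of $\supp\mu'$ is
$\supp\mu$, and the fibre of $\cl{W'(e\Lambda,x)}$ is $\cl{\Lambda x}$.

Suppose that the stabilizer $H'$ of $\mu'$ is transitive on
$\supp\mu'$. The fibre measures $w\mu$ depend continuously on
$w\Lambda$, so $H'$ permutes them. Hence the projection of
$H'\cap(\Lambda\times G)$ to $G$ preserves $\mu$ and is transitive on
$\supp\mu$. A component of $\supp\mu'$ is an orbit of $H'^0$, so its
nonempty fibres all have the same measure. This measure is finite if the
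component has finite measure. Thus Theorems~\ref{thm:measure}
and~\ref{thm:locfin} for $W'$ imply the same theorems for $\Lambda$.

Theorem~\ref{thm:closure} for $W'$ shows that $\cl{\Lambda x}$ is the
support of a locally finite $\Lambda$-ergodic measure. So it implies
Theorem~\ref{thm:closure} for $\Lambda$. Finally, if $W$ is connected,
the support of an ergodic $\mu'$ is connected. Then $\mu'$ is finite,
and so is $\mu$.
\end{proof}

\begin{thebibliography}{BQ2}

\bibitem[BH]{BH} A. Borel and Harish-Chandra,
\emph{Arithmetic subgroups of algebraic groups},
Ann. Math. {\bf 75} (1962), 485--535.

\bibitem[BQ1]{BQ1} Y. Benoist and J.-F. Quint,
\emph{Random walks on finite volume homogeneous spaces},
Invent. Math. {\bf 187} (2012), 37--59.

\bibitem[BQ2]{BQ2} Y. Benoist and J.-F. Quint,
\emph{Stationary measures and invariant subsets of homogeneous spaces
(III)}, Ann. Math. {\bf 178} (2013), 1017--1059.

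\bibitem[D1]{D1} S.G. Dani,
\emph{On ergodic quasi-invariant measures of group automorphism},
Israel J. Math. {\bf 43} (1982), 62--74.

\bibitem[D2]{D2} S.G. Dani,
\emph{On orbits of unipotent flows on homogeneous spaces}, I, II,
Ergod. Th. Dynam. Sys. {\bf 4} (1984), 25--34; {\bf 6} (1986), 167--182.

\bibitem[DM]{DM} S.G. Dani and G.A. Margulis,
\emph{Limit distributions of orbits of unipotent flows and values of
quadratic forms}, Adv. Soviet Math. {\bf 16} (1993), 91--137.

\bibitem[EL]{EL} A. Eskin and E. Lindenstrauss,
\emph{Random walks on locally homogeneous spaces}, preprint.

\bibitem[EM]{EM} A. Eskin and G.A. Margulis,
\emph{Recurrence properties of random walks on finite volume homogeneous
manifolds}, in: Random Walks and Geometry, pp. 431--444, de Gruyter,
2004.

\bibitem[GR]{GR} H. Garland and M.S. Raghunathan,
\emph{Fundamental domains for lattices in ($\RR$-)rank 1 semisimple Lie
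groups}, Ann. Math. {\bf 92} (1970), 279--326.

\bibitem[Ge]{Ge} A. Geng,
\emph{When are radicals of Lie groups lattice-hereditary?},
arXiv:1501.04216.

\bibitem[MT]{MT} G.A. Margulis and G.M. Tomanov,
\emph{Invariant measures for actions of unipotent groups over local
fields on homogeneous spaces}, Invent. Math. {\bf 116} (1994), 347--392.

\bibitem[MS]{MS} S. Mozes and N. Shah,
\emph{On the space of ergodic invariant measures of unipotent flows},
Ergod. Th. Dynam. Sys. {\bf 15} (1995), 149--159.

\bibitem[R]{R} M.S. Raghunathan,
\emph{Discrete Subgroups of Lie Groups}, Springer-Verlag, 1972.

\bibitem[Ra1]{Ra1} M. Ratner,
\emph{On Raghunathan's measure conjecture},
Ann. Math. {\bf 134} (1991), 545--607.

\bibitem[Ra2]{Ra2} M. Ratner,
\emph{Raghunathan's topological conjecture and distributions of
unipotent flows}, Duke Math. J. {\bf 63} (1991), 235--280.

\bibitem[Sh1]{Sh1} N.A. Shah,
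\emph{Uniformly distributed orbits of certain flows on homogeneous
spaces}, Math. Ann. {\bf 289} (1991), 315--334.

\bibitem[Sh2]{Sh2} N.A. Shah,
\emph{Invariant measures and orbit closures on homogeneous spaces for
actions of subgroups generated by unipotent elements}, in: Lie Groups
and Ergodic Theory (Mumbai, 1996), pp. 229--271, Tata Inst. Fund. Res.,
1998; arXiv:math/0002183.

\bibitem[W]{W} D. Witte,
\emph{Measurable quotients of unipotent translations on homogeneous
spaces}, Trans. Amer. Math. Soc. {\bf 345} (1994), 577--594.

\bibitem[Z]{Z} R.J. Zimmer,
\emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\end{thebibliography}
\end{document}
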